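# The minigap of a diffusive metal in contact with a superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered metal in contact with a superconductor is predicted to have a gap of the order of the Thouless energy in its excitation spectrum. We prove this, with the exact constant, for the Bogoliubov–de Gennes Hamiltonian of a real Gaussian band matrix with $L^d$ blocks of size $n$. The pair potential is an arbitrary smooth complex function on the Thouless scale. The gap, divided by the Thouless energy, converges to an explicit max–min value for the Usadel equation. For $d=1$ the result holds for $n\ge L^{1+\varepsilon}$, that is, down to the delocalization threshold. For $d\ge2$ it holds for $n\ge L^{2+\varepsilon}$. For long junctions we obtain the predicted constant $3.12\ldots$ and the closing of the gap at phase difference $\pi$.

**Contents.** 1. The model and the results. 2. Tools for the proof of Theorem 1.4. 3. Proof of Theorem 1.4. 4. Properties of $U$.

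## 1. The model and the results.

### 1.1. The model.

This paper determines the spectral gap that a superconductor induces in a disordered metal. We describe the metal by Wegner's orbital model [We] with time-reversal symmetry.

**Definition 1.1 (The metal).** Let $N=nL^d$. The matrix $H$ is real symmetric and indexed by pairs $(x,i)$ with $x\in\mathbb Z_L^d$ and $1\le i\le n$. Up to symmetry, its entries are independent centered Gaussians with
$$\mathbb E\,H_{(x,i),(y,j)}^2=\frac{s(x-y)}{n},\qquad s(x)=\frac{\mathbf 1_{|x|\le1}}{2d+1}.$$

Fix a Fermi energy $\mu\in(-2,2)$ and set
$$\rho=\sqrt{1-\mu^2/4},\qquad \delta=\frac{2\rho}{(2d+1)L^2}.$$
The diffusion constant at energy $\mu$ is $2\rho/(2d+1)$, so $\delta$ is the Thouless energy. We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A matrix on $\mathbb C^2\otimes\mathbb C^N$ is *block-scalar* if it has the form $\bigoplus_xB_x\otimes 1_n$ with $B_x\in\mathbb C^{2\times2}$.

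**Definition 1.2 (The Hamiltonian and its gap).** Fix $\Delta\in C^\infty(\mathbb T^d,\mathbb C)$. Define
$$\mathcal H=\sigma_3\otimes H+A,\qquad A_x=-\mu\sigma_3+\delta\,\mathcal D(x/L),\qquad \mathcal D=\begin{pmatrix}0&\Delta\\ \bar\Delta&0\end{pmatrix},$$
where $A$ is block-scalar. The *minigap* is $E_g=\operatorname{dist}(0,\operatorname{spec}\mathcal H)$.

The normal metal occupies the region where $\Delta=0$. Since $\sigma_2\mathcal H^T\sigma_2=-\mathcal H$, the spectrum is symmetric about zero. The same is true if $A$ is replaced by any Hermitian block-scalar matrix with traceless blocks. For real $\Delta$, $E_g$ is the smallest singular value of $H-\mu+i\delta\Delta$.

We assume that, for some fixed $\varepsilon\in(0,1)$,
$$n\ge L^{1+\varepsilon}\ \text{ if } d=1,\qquad n\ge L^{2+\varepsilon}\ \text{ if } d\ge2.\tag{1.1}$$

### 1.2. The results.

Matrix inequalities are in the sense of quadratic forms, and $\operatorname{Im}F=(F-F^*)/2i$. Let
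$$\mathcal Q=\{V\in\mathbb C^{2\times2}:\ \operatorname{Tr}\sigma_3V=0,\ \det V=-1\}.$$
For $V\in\mathcal Q$, the matrix $Q=-iV\sigma_3$ satisfies $Q^2=1$. A map $V:\mathbb T^d\to\mathcal Q$ solves the *Usadel equation* [Us] at energy $\zeta$ if
$$\nabla\cdot(Q\nabla Q)+i\,[\sigma_3(\zeta-\mathcal D),Q]=0.\tag{1.2}$$

The Hermitian points of $\mathcal Q$ are
$$V=\begin{pmatrix}\tan\theta&e^{i\chi}\sec\theta\\ e^{-i\chi}\sec\theta&\tan\theta\end{pmatrix},\qquad |\theta|<\frac\pi2,\quad \chi\in\mathbb R/2\pi\mathbb Z.\tag{1.3}$$
With $u=\theta+\chi$ and $w=\theta-\chi$, put
$$F_+=-\tfrac12\big(\nabla^2u+\tan\theta\,|\nabla u|^2\big)+\operatorname{Im}(\bar\Delta e^{iu}),\qquad F_-=-\tfrac12\big(\nabla^2w+\tan\theta\,|\nabla w|^2\big)+\operatorname{Im}(\Delta e^{iw}).$$
For such maps, (1.2) reads $F_+=F_-=\zeta$ (see Section 4.1). Define
$$\lambda_*(\Delta)=\max\Big\{0,\ \sup_{\theta,\chi}\ \min_{\mathbb T^d}\ \min(F_+,F_-)\Big\},\tag{1.4}$$
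where the supremum is over smooth $\theta:\mathbb T^d\to(0,\pi/2)$ and $\chi:\mathbb T^d\to\mathbb R/2\pi\mathbb Z$. Evaluating $F_++F_-$ at a minimum of $\theta$ gives $\lambda_*\le\|\Delta\|_\infty$.

For $\lambda\ge0$ let $\mathcal O_\lambda=(\mathbb C\setminus\mathbb R)\cup(-\lambda,\lambda)$. The following lemma is proved in Section 4.

**Lemma 1.3.** *There is a unique holomorphic map $\zeta\mapsto U(\cdot,\zeta)$ from $\mathbb C^+$ to $C^\infty(\mathbb T^d,\mathcal Q)$ which solves (1.2) and satisfies $U(\cdot,i\eta)\to i\cdot 1$ in $C^\infty$ as $\eta\to\infty$. Set $U(\bar\zeta)=U(\zeta)^*$.*

* *(Positivity and symmetry) We have $\operatorname{Im}U>0$ on $\mathbb C^+$, and $U(-\zeta)=U(\zeta)-\operatorname{Tr}U(\zeta)$.*
* *(Continuation) For $\lambda>0$, $U$ extends holomorphically to $\mathcal O_\lambda$ if and only if $\lambda\le\lambda_*$. On $(-\lambda_*,\lambda_*)$ it is Hermitian and $\partial_\zeta U>0$.*

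Let $P_x$ be the projection onto block $x$. For a matrix $F$ on $\mathbb C^2\otimes\mathbb C^N$, let $\langle F\rangle$ be the block-scalar matrix whose block $\langle F\rangle_x$ is the normalized partial trace of $P_xFP_x$ over $\mathbb C^n$.

**Theorem 1.4 (Minigap).** *Assume (1.1). Almost surely, as $L\to\infty$,*
$$E_g/\delta\longrightarrow\lambda_*(\Delta).\tag{1.5}$$
*Moreover, for all $\zeta\in\mathbb C^+$,*
$$\max_x\big\|\langle(\mathcal H-\delta\zeta)^{-1}\rangle_x-M_0(x/L,\zeta)\big\|\longrightarrow0,\qquad M_0:=-\tfrac\mu2\sigma_3+\rho\,U.\tag{1.6}$$

A junction is called *long* when the pair potential is much larger than the Thouless energy. Let $e(\varphi)$ be the supremum of those $\lambda\ge0$ for which the system $F_+=F_-=\lambda$, with $\Delta=0$, has a real solution on $[0,1]$ satisfying
$$0\le\theta<\pi/2,\qquad \theta(0)=\theta(1)=0,\qquad \chi(1)-\chi(0)=\varphi.$$

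**Corollary 1.5 (Long junctions).** *Let $\Omega\subset\mathbb T^d$ be a domain with smooth nonempty boundary, and let $f\ge0$ be smooth with zero set $\overline\Omega$.*

*(i) As $q\to\infty$, $\lambda_*(qf)$ converges to the supremum of those $\lambda$ for which the Gelfand problem*
$$-\nabla^2\psi=2\lambda\cosh\psi\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega\tag{1.7}$$
*has a classical solution.*

*(ii) Let $d=1$ and $\Omega=(0,l)$. Let $\vartheta:\mathbb T\to\mathbb R$ be smooth, with $\varphi=\vartheta(l)-\vartheta(0)\in[-\pi,\pi]$. Then $\lambda_*(qfe^{i\vartheta})\to e(\varphi)/l^2$ as $q\to\infty$. We have $e(\varphi)>0$ for $|\varphi|<\pi$, $e(\pm\pi)=0$, and*
$$e(0)=\Big(\max_{\psi_0>0}\int_0^{\psi_0}\frac{d\psi}{\sqrt{\sinh\psi_0-\sinh\psi}}\Big)^2=3.12\ldots$$

The minigap was obtained from the quasiclassical equation (1.2) in [GK, BBS, ZCSP], and the function $e(\varphi)$ was computed in [ZCSP, IRB]. Physical derivations proceed through circuit theory [Na] or the nonlinear $\sigma$-model [AST]; for a single chaotic grain see [MBFB]. Even when it is correct, (1.2) describes only the leading density of states, and rare states below the gap are predicted in [OSF]. The main content of (1.5) is that typically not a single eigenvalue lies inside the predicted gap. To our knowledge, this had not been proved for a Hamiltonian with diffusive dynamics.

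The closest rigorous results concern the normal metal. Delocalization and quantum diffusion for $d=1$ and $n\ge L^{1+\varepsilon}$ are due to Yau and Yin [YY]. They were extended to a class that includes real matrices by Erdős and Riabov [ER], whose local law we use when $d=1$ and $n\le L^3$. Such laws have errors that allow for a small power of $N$ exceptional eigenvalues, so they do not locate $E_g$. The general spectral inclusion of [BBvH] has precision about $n^{-1/4}$ for our model, and resolves the scale $\delta$ only for $n\gg L^8$.

For $d=1$ and $n\ll L$ the eigenvectors of $H$ are localized [Dr], and (1.5) is not expected to hold. For $d\ge2$ we do not expect (1.1) to be optimal. The pair potential is prescribed, and in Corollary 1.5 the limit $q\to\infty$ is taken after $L\to\infty$.

### 1.3. Sketch of proof.

By the symmetry of the spectrum, $E_g>\delta\lambda$ holds exactly when $\mathcal H-\delta\lambda$ has $N$ positive eigenvalues. We prove this by showing that the inertia is conserved along a flow.

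Let $H_t$ be a matrix Brownian motion with $H_1=H$, and let $X_t=\sigma_3\otimes H_t$. We study $(X_t+Z_t)^{-1}$, where $Z_t$ is a block-scalar characteristic that ends near $A-\delta\zeta$. These are generalized resolvents, as used for band matrices in [BYYY]: the spectral parameter depends on the block and may have no imaginary part.

When $\operatorname{Im}Z_t<0$, the block traces are nearly constant in time. We prove this with the random characteristics of von Soosten and Warzel [vSW]; flows were first applied to band matrices in [DY]. For Hermitian $Z_t$ we follow a high moment of the resolvent, as is done statically in [BBvH]. We weight it by $W_t=-\partial_\zeta Z_t$, whose time derivative cancels the leading Itô term. It follows that no eigenvalue reaches zero.

For $n\ge L^{2+\varepsilon}$ the flow starts at time $0$. Otherwise it starts slightly above the Thouless scale, where $Z_t$ is almost constant over a diffusion length and can be frozen. We continue from the block traces observed at that time. A similar restart appears in [YaY], where it is attributed to a preprint of OpenAI. Operator and Hilbert–Schmidt norms of resolvent blocks are also combined in [LY].

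On the deterministic side, a test pair in (1.4) produces a Hermitian supersolution of the matrix Dyson equation. Particle–hole reflection turns it into a subsolution. The matrix disc between the two is invariant under the Dyson map, and this forces a gap. This criterion is an analogue, for an inner gap, of the formulas of Lehner [Le] and Parmaksiz–van Handel [PvH].

## 2. Tools for the proof of Theorem 1.4

Constants may depend on $d,\mu,\Delta,\varepsilon$ and on compact sets of energies. An event holds *with high probability* (w.h.p.) if, for each fixed $D$, its probability is at least $1-n^{-D}$ for large $L$. We write $\xi\prec\xi'$ if $|\xi|\le n^\tau\xi'$ w.h.p. for each fixed $\tau>0$. Set
$$\mathcal S[F]_x=\sum_ys(x-y)\,\sigma_3\langle F\rangle_y\,\sigma_3,\qquad \|F\|_{\rm b}=\max_{x,y}\|P_xFP_y\|,\qquad \eta_t=\delta+1-t,$$
where $\mathcal S[F]$ is block-scalar.

### 2.1. Deterministic estimates.

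The first two lemmas are proved in Section 4.

**Lemma 2.1.** *There is a block-scalar $M(\zeta)$, holomorphic on $\mathcal O_{\lambda_*}$ with $M(\bar\zeta)=M(\zeta)^*$, such that, locally uniformly in $\zeta$, we have $M_x=M_0(x/L,\zeta)+O(\delta)$ and*
$$Z^0_t(\zeta):=M^{-1}+t\,\mathcal S[M]=A-\delta\zeta-(1-t)\mathcal S[M]+O(\delta^2).\tag{2.1}$$

**Lemma 2.2.** *Let $f_L(x,\cdot)$, $x\in\mathbb Z_L^d$, be holomorphic matrix functions on $\mathcal O_\lambda$, with $f_L(x,\bar\zeta)=f_L(x,\zeta)^*$ and $\operatorname{Im}f_L\ge0$ on $\mathbb C^+$. Suppose that, along a sequence of $L$, $\max_x\|f_L(x,\zeta)-M_0(x/L,\zeta)\|\to0$ whenever $\operatorname{Im}\zeta$ is large. Then $U$ extends to $\mathcal O_\lambda$ as a holomorphic family of smooth solutions of (1.2).*

**Lemma 2.3.** *Let $F$ be a holomorphic matrix function on the set of block-scalar $Z$ with $\operatorname{Im}Z<0$, and suppose that $\operatorname{Im}F\ge0$. If $-\operatorname{Im}Z\ge\eta$ and $\|Z'-Z\|\le\eta/2$, then*
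$$\|F(Z')-F(Z)\|\le8\eta^{-1}\|Z'-Z\|\,\|\operatorname{Im}F(Z)\|.$$

*Proof.* For each unit vector $v$, apply the Borel–Carathéodory inequality to $z\mapsto v^*F(Z+z(Z'-Z))v$ on the disc $|z|<\eta/\|Z'-Z\|$. The norm is at most twice the numerical radius. ∎

### 2.2. The flow estimate.

The covariance of $H_t$ gives
$$dX\,F\,dX=(\mathcal S[F]+\mathcal T[F])\,dt,\qquad\|\mathcal T[F]\|\le Cn^{-1}\|F\|_{\rm b}.\tag{2.2}$$
Indeed, in each of the four $\mathbb C^2$ components, the $(x,y)$ block of $\mathcal T[F]$ is $\pm s(x-y)/n$ times the transpose of the $(y,x)$ block of $F$, with the diagonal removed if $x=y$. Also, the quadratic variation of $\operatorname{Tr}F\,dX$ has rate at most
$$Cn^{-1}\sum_{|x-y|\le1}\|P_xFP_y\|_{\rm HS}^2.\tag{2.3}$$

Fix a starting time $t_0\in[0,1)$. In this subsection and the next we assume that, for some $\gamma\in[n^{-1},n^{-c}]$, w.h.p.
$$\big\|(X_t-\mu\sigma_3-i\eta_t)^{-1}\big\|_{\rm b}\le\Gamma_t:=\gamma n\delta/\eta_t\qquad\text{for all }t\in[t_0,1].\tag{2.4}$$
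If $n\ge L^{2+\varepsilon}$, this holds deterministically with $t_0=0$ and $\gamma=(n\delta)^{-1}$.

On the event (2.4), every $G=(X_t+Z)^{-1}$ with $\|Z+\mu\sigma_3\|\le C\eta_t$ satisfies
$$\|G\|_{\rm b}\le C\Gamma_t(1+\eta_t\|G\|),\qquad \|P_xG\|^2\le C\Gamma_t\eta_t^{-1}(1+\eta_t\|G\|)^2.\tag{2.5}$$
To see this, let $G_0$ be the resolvent in (2.4). Ward's identity gives $\|P_xG_0\|^2,\|G_0P_x\|^2\le\Gamma_t/\eta_t$. Now use
$$G=G_0+G_0VG=G_0+G_0VG_0+G_0VGVG_0,\qquad \|V\|\le C\eta_t.$$

For a deterministic block-scalar $B$, define its *characteristic* by
$$\widehat M=\langle(X_{t_0}+B)^{-1}\rangle,\qquad Z_t=B+(t-t_0)\mathcal S[\widehat M].$$
We consider characteristics for which
$$\|\widehat M\|\le C,\qquad\|Z_t+\mu\sigma_3\|\le C\eta_t\qquad\text{for all }t\in[t_0,1].\tag{2.6}$$

**Lemma 2.4 (Flow estimate).** *Suppose that w.h.p. (2.6) holds and $-\operatorname{Im}Z_t\ge c\gamma^{1/10}\eta_t$ on $[t_0,1]$. Then w.h.p.*
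$$\sup_{t_0\le t\le1}\big\|\langle(X_t+Z_t)^{-1}\rangle-\widehat M\big\|\le\gamma^{1/5}.$$

*Proof.* Work on the event, determined at time $t_0$, on which the hypotheses hold. Put $a=\gamma^{1/10}$. Let $\widetilde Z_{t_0}=B$ and
$$d\widetilde Z_t=\mathcal S[\widetilde G_t]\,dt,\qquad \widetilde G_t=(X_t+\widetilde Z_t)^{-1}.$$
Stop when $\|\widetilde Z_t-Z_t\|$ reaches $\gamma^{1/2}\delta$, when $\|\langle\widetilde G_t\rangle-\widehat M\|$ reaches $1$, or when (2.4) fails.

Before stopping, $-\operatorname{Im}\widetilde Z_t\ge ca\eta_t/2$. We have
$$\operatorname{Im}\widetilde G=-\widetilde G(\operatorname{Im}\widetilde Z)\widetilde G^*=-\widetilde G^*(\operatorname{Im}\widetilde Z)\widetilde G.$$
Together with (2.5), this gives
$$\|\widetilde G\|_{\rm b}\le\frac{C\Gamma_t}{a},\qquad\|P_x\widetilde G\|_{\rm HS}^2+\|\widetilde GP_x\|_{\rm HS}^2\le\frac{Cn}{a\eta_t}.$$
By Itô's formula,
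$$d\widetilde G=-\widetilde G\,dX\,\widetilde G+\widetilde G\,\mathcal T[\widetilde G]\,\widetilde G\,dt.$$
By (2.2), the drift of $\langle\widetilde G\rangle_x$ is at most $C\gamma\delta a^{-2}\eta_t^{-2}$. By (2.3), the quadratic variation of each of its entries has rate at most
$$Cn^{-3}\|\widetilde G\|_{\rm b}^2\|P_x\widetilde G\|_{\rm HS}^2\le C\gamma^2\delta^2a^{-3}\eta_t^{-3}.$$

Apply the exponential martingale inequality on each of the $O(\log n)$ intervals on which $\eta_t$ halves. Uniformly up to the stopping time,
$$\|\langle\widetilde G_t\rangle-\widehat M\|\prec\gamma^{4/5}\delta/\eta_t,\qquad\text{and hence}\qquad\|\widetilde Z_t-Z_t\|\prec\gamma^{4/5}\delta.$$
Thus w.h.p. the process is not stopped. By Lemma 2.3, replacing $\widetilde Z_t$ by $Z_t$ changes the block traces by at most $C\gamma^{1/2}/a$. ∎

### 2.3. The inertia estimate.

**Lemma 2.5 (Conservation of inertia).** *Let $B(\zeta)$ be a deterministic holomorphic block-scalar family on a fixed disc centered at $0$, Hermitian for real $\zeta$. Let $\widehat M(\zeta)$ and $Z_t(\zeta)$ describe its characteristics. Suppose that $\|(X_{t_0}+B(0))^{-1}\|\prec\eta_{t_0}^{-1}$. Suppose also that w.h.p. $X_{t_0}+B(\zeta)$ is invertible and (2.6) holds throughout the disc, and*
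$$W_t:=-Z_t'(0)\ge c\eta_t\qquad\text{for all }t\in[t_0,1].$$
*Then w.h.p. $X_t+Z_t(0)$ is invertible for all $t\in[t_0,1]$.*

*Proof.* Cauchy's estimate and (2.6) give $W_t\le C\eta_t$ and
$$Z_t(ia)=Z_t(0)-iaW_t+O(a^2\eta_t).$$
Put $\Lambda=\gamma^{-1/20}$, and let $a\in\{\Lambda^{-2},\Lambda^{-1/2}\}$. Lemma 2.4 applies to $B(ia)$, with error $\gamma^{1/5}\le a^2$. The resulting block traces have imaginary part $O(a)$. Lemma 2.3 therefore shows that w.h.p., for all $t$ and both values of $a$,
$$\big\langle(X_t+Z_t(0)-iaW_t)^{-1}\big\rangle=\widehat M(0)+ia\widehat M'(0)+O(a^2).\tag{2.7}$$

Fix a large even integer $p$, and set
$$G=(X_t+Z_t(0))^{-1},\qquad Y=W^{1/2}GW^{1/2},\qquad\Phi_t=\operatorname{Tr}Y^p=\operatorname{Tr}(WG)^p.$$
We restrict to the event at time $t_0$ on which the hypotheses hold and $\Phi_{t_0}\le2N\Lambda^{p/2}$. Stop when $\Phi$ reaches $\Lambda^p$, or when (2.4) or (2.7) fails. Before stopping, $\|Y\|\le\Lambda$.

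Let $y_j,e_j$ be the eigenvalues and orthonormal eigenvectors of $Y$, and let $v_j=GW^{1/2}e_j=y_jW^{-1/2}e_j$. Then
$$|v_j|^2\le\frac{Cy_j^2}{\eta_t},\qquad GWG=\sum_jv_jv_j^*,\qquad(G^{-1}-iaW)^{-1}=G+\sum_j\frac{ia}{1-iay_j}v_jv_j^*.\tag{2.8}$$
The imaginary part of (2.7) now reads
$$\sum_j\frac{\langle v_jv_j^*\rangle}{1+a^2y_j^2}=\widehat M'(0)+O(a).$$
Taking $a=\Lambda^{-2}$ here and in (2.7) gives
$$\langle GWG\rangle=\widehat M'(0)+O(\Lambda^{-2}),\qquad\langle G\rangle=\widehat M(0)+O(\Lambda^{-2}).\tag{2.9}$$
Next take $a=\Lambda^{-1/2}$ and subtract from the first estimate in (2.9). Since $\min(1,r)\le\Lambda^{-1/4}+2\Lambda^{1/4}r^2/(1+r^2)$ for $r\ge0$, we obtain
$$\sum_j\min\big(1,\Lambda^{-1/2}|y_j|\big)\langle v_jv_j^*\rangle\le C\Lambda^{-1/4}.\tag{2.10}$$
Finally, (2.2) and (2.5) give
$$\|\mathcal T[G]\|\le C\gamma\Lambda,\qquad\|\mathcal T[F]\|\le C\gamma\Lambda^2\quad\text{whenever }0\le F\le GWG.\tag{2.11}$$

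Define $\kappa_{ij}=v_i^*(\mathcal S+\mathcal T)[v_jv_j^*]v_i$. This is the rate of $|v_i^*\,dX\,v_j|^2$, so it is symmetric and nonnegative. Since $\dot W=-\mathcal S[\widehat M'(0)]$, the drift of $\Phi/p$ is
$$-\sum_iy_i^{p-2}v_i^*\mathcal S[\widehat M'(0)]v_i+\sum_iy_i^{p-1}v_i^*\big(\mathcal S[G-\widehat M(0)]+\mathcal T[G]\big)v_i+\frac12\sum_{i,j}\kappa_{ij}\sum_{k=0}^{p-2}y_i^ky_j^{p-2-k}.\tag{2.12}$$

By (2.8), (2.9) and (2.11), the second term is at most $C\Lambda^{-1}\Phi/\eta_t$. Ordering each pair so that $|y_j|\le|y_i|$, we bound the third term by
$$\sum_iy_i^{p-2}\sum_j\kappa_{ij}+p\sum_iy_i^{p-2}\sum_j\min\big(1,|y_j/y_i|\big)\kappa_{ij}.$$
By (2.9) and (2.11), the first sum cancels the first term of (2.12), up to $C\Lambda^{-2}\Phi/\eta_t$. In the second sum, the inner sum is always at most $C|v_i|^2$. If $|y_i|\ge\Lambda^{1/2}$, it is at most $C\Lambda^{-1/4}|v_i|^2$ by (2.10) and (2.11). Thus the drift of $\Phi$ is at most
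$$\frac{C_p}{\eta_t}\big(\Lambda^{-1/4}\Phi+N\Lambda^{p/2}\big).$$

We have $\int dt/\eta_t\le C\log n$. Gronwall's inequality bounds the expectation of the stopped process by $C_pN\Lambda^{p/2}\log n$. It therefore reaches $\Lambda^p$ with probability at most $C_pN\Lambda^{-p/2}\log n$. This proves the lemma, because $N\le n^{d+1}$, $\Lambda\ge n^{c/20}$, and $p$ is arbitrary. ∎

### 2.4. The initial estimate in dimension one.

In this subsection $d=1$ and $L^{1+\varepsilon}\le n\le L^{12}$. We use the following result on $R(z)=(H-z)^{-1}$.

**Theorem 2.6 (Erdős–Riabov).** *Fix $k,D\in\mathbb N$ and $c>0$. Let $|\operatorname{Re}z|\le2-c$ and $cL^{-2}\le\operatorname{Im}z\le1$. Put $\ell=(\operatorname{Im}z)^{-1/2}$ and $\omega(x)=1+|x|/\ell$. For $z_j\in\{z,\bar z\}$ and $x_j\in\mathbb Z_L$, there is a deterministic number $\mathfrak m$, independent of $n$, such that*
$$\Big|\frac1n\operatorname{Tr}\prod_{j=1}^kR(z_j)P_{x_j}-\mathfrak m\Big|\prec\frac\ell n\,\mathfrak s,\qquad|\mathfrak m|\prec\mathfrak s:=\ell^{k-1}\prod_{j=1}^k\omega(x_j-x_{j+1})^{-D},$$
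*where $x_{k+1}=x_1$.*

This is the averaged law of [ER, Theorem 3.3], together with the size bound for its deterministic term, specialized to our variance profile and to block projections. The length scale in [ER] is comparable to $n\ell$. The deterministic term is defined by a recursion which, for block-constant observables, involves only $s$ and the $z_j$. Hence it does not depend on $n$.

Applying the theorem to $\operatorname{Tr}(P_xRP_yR^*)^k$, with $k$ large and with $k=1$, gives
$$\|P_xRP_y\|+n^{-1}\|P_xRP_y\|_{\rm HS}^2\prec\ell\,\omega(x-y)^{-D}.\tag{2.13}$$

Set
$$K=L^{\varepsilon/2},\qquad t_0=1-K\delta.$$
By scaling, these estimates hold for $H_t$ with $t\in[t_0,1]$. Since $\eta_t^{1/2}/(n\delta)\le CL^{-3\varepsilon/4}$ on this interval, (2.13) gives (2.4) with $\gamma=K^{-1}$. Uniformity in $t$ follows from a polynomially fine grid and the Hölder continuity of $H_t$.

**Lemma 2.7 (Initial estimate).** *Let $G=(X_{t_0}+Z^0_{t_0}(\zeta))^{-1}$. Simultaneously for all $\zeta$ in a compact subset of $\mathcal O_{\lambda_*}$,*
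$$\|G\|\prec\eta_{t_0}^{-1},\qquad\|\langle G\rangle-M(\zeta)\|\prec K^{-3/2}.$$
*For real $\zeta$, w.h.p. $G$ has exactly $N$ positive eigenvalues.*

*Proof.* For each $x$, let $B^x$ be the block-scalar matrix all of whose blocks equal
$$-\mu\sigma_3-(1-t_0)\sigma_3M_0(x/L,\zeta)\sigma_3.$$
The matrices $\Pi_\pm=(1\mp iU(x/L,\zeta)\sigma_3)/2$ are bounded complementary idempotents. Therefore
$$G^x:=(X_{t_0}+B^x)^{-1}=\big(\Pi_+\otimes(H_{t_0}-z)^{-1}+\Pi_-\otimes(H_{t_0}-\bar z)^{-1}\big)\sigma_3,$$
where $z=\mu+(1-t_0)(-\mu/2+i\rho)$. This $z$ depends on neither $x$ nor $\zeta$. So all the $G^x$ satisfy (2.13) on one event, with $\ell\asymp\eta_{t_0}^{-1/2}\asymp LK^{-1/2}$. By (2.1), the difference $V^x=Z^0_{t_0}-B^x$ satisfies
$$\|V^x_y\|\le C\big(\delta+\eta_{t_0}|x-y|/L\big)\le CK^{-1/2}\ell^{-2}\omega(x-y).\tag{2.14}$$

We first bound $G$. Let $\mathcal P=\sum_xG^xP_x$. Then $(X_{t_0}+Z^0_{t_0})\mathcal P=1+\mathcal E$, where
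$$\|P_y\mathcal EP_x\|=\|P_yV^xG^xP_x\|\prec K^{-1/2}\ell^{-1}\omega(x-y)^{-D}$$
for every $D$. For $D\ge2$, the convolution of $\ell^{-1}\omega^{-D}$ with itself is at most $C\ell^{-1}\omega^{-D}$. Hence the Neumann series for $G=\mathcal P(1+\mathcal E)^{-1}$ converges, and
$$\|P_xGP_y\|\prec\ell\,\omega(x-y)^{-D}.$$
Schur's test gives $\|G\|\prec\ell^2$, which is the first claim.

For real $\zeta$, write $U$ in the form (1.3). Deform $Z^0_{t_0}$ by replacing $\theta$ with $r\theta$ in the blocks $B^x_x$, and multiplying the remainder, which is $O(\delta)$, by $r\in[0,1]$. The preceding argument shows that the matrix stays invertible. At $r=0$ the blocks are traceless, so the spectrum is symmetric. This proves the claim about the inertia.

For the block trace at $x$, abbreviate $V=V^x$ and expand:
$$G=G^x-G^xVG^x+G^xVG^xVG^x-G^xVG^xVGVG^x.$$
Decompose each $V$ into blocks. In the last term, estimate the two outer resolvent blocks in Hilbert–Schmidt norm and the two inner ones in operator norm. The weights in (2.14) are absorbed by the decay, and each of the three sums contributes a factor $\ell$. So the block trace of this term is
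$$\prec\ell\cdot\ell^2\cdot(K^{-1/2}\ell^{-2})^3\cdot\ell^3=K^{-3/2}.$$
In the other three terms, apply Theorem 2.6 with $k\le3$. The total error is $\prec\ell/n\le K^{-3/2}$. Thus
$$\|\langle G\rangle_x-\mathfrak p_x(\zeta)\|\prec K^{-3/2},\tag{2.15}$$
where $\mathfrak p_x$ is deterministic, holomorphic in $\zeta$, independent of $n$, and satisfies $\|\mathfrak p_x\|\prec1$.

To identify $\mathfrak p_x$, keep $L$ and $t_0$ fixed and take block size $L^{12}$. For this model, Lemma 2.4 applies from time $0$, with $\gamma\asymp L^{-10}$ and $B=M(\zeta)^{-1}$. The characteristic is $Z_t^0(\zeta)$. By Lemma 1.3 and (2.1), it satisfies $-\operatorname{Im}Z_t^0\ge c\eta_t/L$ when $\operatorname{Im}\zeta\ge1/L$. For such $\zeta$ we get $\langle G\rangle=M+O(L^{-2})$ w.h.p. Comparing with (2.15) for the same model gives the deterministic bound
$$\|\mathfrak p_x-M_x\|\prec K^{-3/2}.$$
Taking adjoints of the resolvent gives it for $\operatorname{Im}\zeta\le-1/L$. Cauchy's estimate on a larger compact set extends it to the remaining strip, since $L^{-1}\le K^{-3/2}$. ∎

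## 3. Proof of Theorem 1.4

**Step 0: The starting time.** If $n\ge L^{2+\varepsilon}$, take $t_0=0$. Otherwise $d=1$, and we take $t_0$ from Section 2.4. In both cases (2.4) holds. Consider the characteristic of $B=Z^0_{t_0}(\zeta)$, for $\zeta$ in a compact subset of $\mathcal O_{\lambda_*}$.

If $t_0=0$, then $(X_0+B)^{-1}=M(\zeta)$. For real $\zeta$, each block of this matrix has one positive eigenvalue, because $\det M_0=-1$. If $t_0>0$, we use Lemma 2.7 and $(1-t_0)K^{-3/2}=\delta K^{-1/2}$. In both cases $\|(X_{t_0}+B)^{-1}\|\prec\eta_{t_0}^{-1}$, and w.h.p.
$$\widehat M=M(\zeta)+o(1),\qquad Z_t=A-\delta\zeta-(1-t)\mathcal S[M(\zeta)]+o(\delta),\tag{3.1}$$
uniformly in $t$ and $\zeta$. In particular (2.6) holds. For real $\zeta$, w.h.p. $X_{t_0}+B$ has $N$ positive eigenvalues.

**Step 1: The local law.** Fix $\zeta\in\mathbb C^+$. Since $\operatorname{Im}U>0$, (3.1) gives $-\operatorname{Im}Z_t\ge c\eta_t$. Lemma 2.4 shows that w.h.p.
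$$\langle(X_1+Z_1)^{-1}\rangle=M(\zeta)+o(1).$$
By Lemma 2.3 we may replace $Z_1$ by $A-\delta\zeta$. The Borel–Cantelli lemma gives (1.6) almost surely on a countable dense set of $\zeta$. Lemma 2.3 extends it to all of $\mathbb C^+$.

**Step 2: The lower bound.** Let $0<\lambda<\lambda_*$. The errors in (3.1) are holomorphic near $\lambda$. By Cauchy's estimate and $\partial_\zeta U>0$,
$$-\partial_\zeta Z_t\big|_{\zeta=\lambda}=\delta+(1-t)\mathcal S[M'(\lambda)]+o(\delta)\ge c\eta_t.$$
Apply Lemma 2.5 to the family $Z^0_{t_0}(\lambda+\zeta)$. It shows that w.h.p. $X_1+Z_1$, taken at energy $\lambda$, still has $N$ positive eigenvalues. Since $Z_1=A-\delta\lambda+o(\delta)$, the matrix $\mathcal H$ has $N$ eigenvalues above $\delta(\lambda-o(1))$. The other $N$ eigenvalues are their negatives. Hence $\liminf E_g/\delta\ge\lambda_*$ almost surely.

**Step 3: The upper bound.** Fix a realization for which (1.6) holds, and suppose that $E_g/\delta\ge\lambda>0$ along a sequence of $L$. The functions
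$$f_L(x,\zeta)=\langle(\mathcal H-\delta\zeta)^{-1}\rangle_x$$
then satisfy the assumptions of Lemma 2.2. Thus $U$ extends to $\mathcal O_\lambda$, and Lemma 1.3 gives $\lambda\le\lambda_*$. This proves (1.5). ∎

## 4. Properties of $U$

This section is deterministic. We prove Lemmas 1.3, 2.1 and 2.2, and Corollary 1.5.

### 4.1. Approximate solutions.

For smooth $V:\mathbb T^d\to\mathcal Q$, define the residual
$$\mathcal R=\mathcal D-\zeta-\tfrac12\sigma_3(\nabla^2V)\sigma_3.$$
Since $2\nabla\cdot(Q\nabla Q)=[Q,\nabla^2Q]$, equation (1.2) says that $\sigma_3\mathcal R$ commutes with $Q$. Equivalently,
$$\mathcal R\in\operatorname{span}\{\sigma_3,\ \sigma_3V\sigma_3\}.\tag{4.1}$$
The matrix $\sigma_3V\sigma_3$ is the adjugate of $V$. So (4.1) holds exactly when $\operatorname{Tr}T\mathcal R=0$ for every $T$ tangent to $\mathcal Q$ at $V$.

In the coordinates (1.3), $dV=\frac12\sec^2\theta\,(T_-\,du+T_+\,dw)$, where
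$$T_+=\begin{pmatrix}1&-ie^{iu}\\ ie^{-iu}&1\end{pmatrix},\qquad T_-=\begin{pmatrix}1&ie^{-iw}\\-ie^{iw}&1\end{pmatrix}.\tag{4.2}$$
These matrices are nonnegative and of rank one. They satisfy
$$\operatorname{Tr}T_\pm\sigma_3T_\pm\sigma_3=0,\qquad\operatorname{Tr}T_+\sigma_3T_-\sigma_3=4\cos^2\theta.$$
Hence $\operatorname{Tr}T_+\sigma_3(\nabla V)\sigma_3=2\nabla u$. Differentiating once more gives
$$\operatorname{Tr}T_+\sigma_3(\nabla^2V)\sigma_3=2\nabla^2u+2\tan\theta\,|\nabla u|^2.$$
The same holds for $T_-$ and $w$. Therefore
$$\operatorname{Tr}T_\pm\mathcal R=2(F_\pm-\zeta).\tag{4.3}$$

**Lemma 4.1.** *Suppose that $\mathcal R=\alpha\sigma_3+\beta\sigma_3V\sigma_3+\mathcal R'$ with smooth scalar functions $\alpha,\beta$. Set*
$$m_0=-\tfrac\mu2\sigma_3+\rho V,\qquad m_1=\big(1-(m_0\sigma_3)^{-2}\big)^{-1}(\alpha+\beta V\sigma_3)\sigma_3,$$
*and $M_x=(m_0+\delta m_1)(x/L)$. Then*
$$M^{-1}+\mathcal S[M]=A-\delta\zeta-\delta\mathcal R'+O(\delta^2).$$
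*If $V$ is Hermitian and $\alpha,\beta$ are real, then $M$ is Hermitian.*

*Proof.* We have $(V\sigma_3)^2=-1$. So the eigenvalues of $m_0\sigma_3$ are $-\mu/2\pm i\rho\ne\pm1$, and $m_1$ is well defined. Direct calculation gives
$$m_0^{-1}+\sigma_3m_0\sigma_3=-\mu\sigma_3,\qquad\sigma_3m_1\sigma_3-m_0^{-1}m_1m_0^{-1}=\alpha\sigma_3+\beta\sigma_3V\sigma_3.$$
By Taylor's formula and the definition of $\delta$,
$$\mathcal S[M]=\sigma_3\big(m_0+\tfrac\delta2\nabla^2V+\delta m_1\big)\sigma_3+O(\delta^2).$$
Adding $M^{-1}=m_0^{-1}-\delta m_0^{-1}m_1m_0^{-1}+O(\delta^2)$ proves the identity. In the Hermitian case, $m_1$ is a real linear combination of $\sigma_3$ and $V$. ∎

Given Lemma 1.3, Lemma 2.1 is the case $V=U$, $\mathcal R'=0$.

### 4.2. A criterion for a gap.

By [HRS], for each block-scalar $Z$ with $\operatorname{Im}Z<0$, the equation $M^{-1}+\mathcal S[M]=Z$ has a unique solution $\mathbf M(Z)$ with positive imaginary part. It depends holomorphically on $Z$.

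Define $J(M)_x=M_x-\operatorname{Tr}M_x$, which is minus the adjugate. This map reverses order, commutes with inversion and with $\mathcal S$, and satisfies $J(A-z)=A+z$. Extend $\mathbf M$ to $\operatorname{Im}Z>0$ by taking adjoints. Uniqueness then gives
$$\mathbf M(A+z)=J\big(\mathbf M(A-z)\big).\tag{4.4}$$

**Lemma 4.2.** *Let $E>0$. Suppose that $M^+$ is Hermitian, invertible and block-scalar, with*
$$\operatorname{Tr}M^+_x>0\ \text{ for all }x,\qquad(M^+)^{-1}+\mathcal S[M^+]\le A-E.$$
*Then $z\mapsto\mathbf M(A-z)$ extends holomorphically across $(-E,E)$, with Hermitian values there.*

*Proof.* Put $M^-=J(M^+)$. Then $M^-<M^+$ and $(M^-)^{-1}+\mathcal S[M^-]\ge A+E$.

For Hermitian block-scalar $B_1<B_2$, define the matrix disc
$$\mathbb D(B_1,B_2)=\Big\{V\text{ block-scalar}:\ \begin{pmatrix}\operatorname{Re}V-B_1&i\operatorname{Im}V\\-i\operatorname{Im}V&B_2-\operatorname{Re}V\end{pmatrix}>0\Big\}.$$
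Equivalently,
$$\big\|(B_2-B_1)^{-1/2}(2V-B_1-B_2)(B_2-B_1)^{-1/2}\big\|<1.$$
Recall that $\|T\|<1$ holds if and only if $1+T$ is invertible with $\operatorname{Re}(1+T)^{-1}>1/2$. So membership is also equivalent to each of the conditions
$$\operatorname{Re}(V-B_1)^{-1}>(B_2-B_1)^{-1},\qquad\operatorname{Re}(B_2-V)^{-1}>(B_2-B_1)^{-1}.\tag{4.5}$$

Let $|z|<E$, and let $M$ lie in the closure of $\mathbb D(M^-,M^+)$. The block matrix in the definition is linear in $(V,B_1,B_2)$, and $\mathcal S$ is completely positive. Hence
$$V:=A-z-\mathcal S[M]\in\mathbb D\big(A-E-\mathcal S[M^+],\,A+E-\mathcal S[M^-]\big)\subset\mathbb D(B_1,B_2),$$
where $B_1=(M^+)^{-1}$ and $B_2=(M^-)^{-1}$. We have
$$V(V-B_1)^{-1}B_1=B_1+B_1(V-B_1)^{-1}B_1.$$
By (4.5), the real part of this matrix exceeds
$$B_1+B_1(B_2-B_1)^{-1}B_1=(M^+-M^-)^{-1}>0.$$
So $V$ is invertible, and the matrix in question equals $(M^+-V^{-1})^{-1}$. By (4.5) again, $V^{-1}\in\mathbb D(M^-,M^+)$.

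Thus $M\mapsto(A-z-\mathcal S[M])^{-1}$ maps $\mathbb D(M^-,M^+)$ into a compact subset of itself. By the Earle–Hamilton theorem [EH], its iterates converge to a unique fixed point. Start the iteration at $(M^-+M^+)/2$. The iterates are bounded and holomorphic in $z$, Hermitian for real $z$, and have nonnegative imaginary part for $\operatorname{Im}z>0$. The limit has the same properties. For $\operatorname{Im}z>0$, the equation makes its imaginary part strictly positive, so it equals $\mathbf M(A-z)$. ∎

### 4.3. Proof of Lemmas 1.3 and 2.2.

*Large imaginary part.* We use Riccati coordinates, which are standard in the quasiclassical theory [SM]:
$$V=\frac i{1-ab}\begin{pmatrix}1+ab&2b\\2a&1+ab\end{pmatrix}.$$
This agrees with (1.3) for $a=-ie^{iw}$ and $b=-ie^{iu}$. Substituting in (4.3) and continuing analytically in $a,b$, we find that (1.2) is the system
$$\begin{aligned}(\nabla^2+2i\zeta)\,b&=i(\Delta+\bar\Delta b^2)-\frac{2a\,\nabla b\cdot\nabla b}{1-ab},\\(\nabla^2+2i\zeta)\,a&=i(\bar\Delta+\Delta a^2)-\frac{2b\,\nabla a\cdot\nabla a}{1-ab}.\end{aligned}\tag{4.6}$$

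Fix $k>d/2+1$. For $\operatorname{Im}\zeta\ge1$, the operator $(\nabla^2+2i\zeta)^{-1}$ has norm $O((\operatorname{Im}\zeta)^{-1/2})$ between the Sobolev spaces $H^{k-1}$ and $H^k$. For large $\operatorname{Im}\zeta$, the contraction principle gives a unique solution in a small ball of $H^k$, and it is holomorphic in $\zeta$. By elliptic regularity it is smooth, locally uniformly in $\zeta$. It tends to zero in every $H^k$ as $\operatorname{Im}\zeta\to\infty$.

This defines $U$ for large $\operatorname{Im}\zeta$, where $\operatorname{Im}U>0$. It also proves the uniqueness in Lemma 1.3.

*Proof of Lemma 2.2.* By the Nevanlinna representation, the values of $f_L(x,\cdot)$ on a compact subset of $\mathcal O_\lambda$ are bounded in terms of its value at one point of $\mathbb C^+$. So the $f_L$ are locally bounded, uniformly in $L$ and $x$. Apply Vitali's theorem to $f_L(\lfloor Lx\rfloor,\cdot)$ for each $x\in\mathbb T^d$. This extends $U(x,\cdot)$ to $\mathcal O_\lambda$, with locally uniform bounds and with $\operatorname{Im}U\ge0$ on $\mathbb C^+$.

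The Fourier coefficients of $U(\cdot,\zeta)$ are holomorphic and uniformly locally bounded. On a disc of large imaginary part, they decay faster than any power of the frequency. By the two-constants theorem, the same decay holds on every compact subset of $\mathcal O_\lambda$; for $\lambda=0$, use reflection for the lower half-plane. The Fourier series therefore defines a holomorphic family of smooth functions. By the identity theorem, this family equals $U$, takes values in $\mathcal Q$, and solves (1.2). ∎

*Proof of Lemma 1.3.* Let $f_L(x,\zeta)=\mathbf M(A-\delta\zeta)_x$. For large $\operatorname{Im}\zeta$, Lemma 4.1 with $V=U$ gives a matrix $M$ with $\operatorname{Im}M>0$. By uniqueness, $M=\mathbf M(A-\delta\zeta+O(\delta^2))$. Lemma 2.3 then gives $f_L=M_0+O(\delta)$.

Lemma 2.2 with $\lambda=0$ now defines $U$ on $\mathbb C^+$, and (4.4) gives its symmetry. For each $x$ and each vector $v\ne0$, the function $v^*U(x,\cdot)v$ has nonnegative imaginary part, which is not identically zero. Hence $\operatorname{Im}U>0$ on $\mathbb C^+$. By the Nevanlinna representation, $\partial_\zeta U>0$ on any real interval across which $U$ extends.

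Suppose that $0<\lambda<\lambda_*$. Choose $\lambda'>\lambda$ and a test pair in (1.4) with $F_\pm\ge\lambda'$. Let $V$ be given by (1.3), take $\zeta=\lambda'$, and set
$$\mathcal R'=\frac{(F_+-\lambda')\,\sigma_3T_-\sigma_3+(F_--\lambda')\,\sigma_3T_+\sigma_3}{2\cos^2\theta}\ge0.$$
By (4.3), $\operatorname{Tr}T_\pm(\mathcal R-\mathcal R')=0$. So Lemma 4.1 applies with real $\alpha,\beta$. For large $L$, it gives a Hermitian $M^+$ with
$$(M^+)^{-1}+\mathcal S[M^+]\le A-\delta\lambda,\qquad\operatorname{Tr}M^+_x=2\rho\tan\theta(x/L)+O(\delta)>0.$$
By Lemma 4.2, $f_L$ is holomorphic on $\mathcal O_\lambda$. By Lemma 2.2, so is $U$. Letting $\lambda\uparrow\lambda_*$ extends $U$ to $\mathcal O_{\lambda_*}$.

Conversely, suppose that $U$ extends to $\mathcal O_\lambda$, and let $0<E<\lambda$. By symmetry $\operatorname{Tr}U(x,0)=0$. Since $\partial_\zeta U>0$, the map $U(\cdot,E)$ has the form (1.3) with $\theta>0$. It is a test pair with $F_\pm=E$, so $E\le\lambda_*$. ∎

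### 4.4. Proof of Corollary 1.5.

In part (i) put $\vartheta=0$. If $\chi$ is constant and $\tan\theta=\sinh\psi$, then the equations $F_\pm=\lambda$ in $\Omega$ reduce to the equation in (1.7).

*The lower bounds.* Take a solution of the relevant boundary problem at energy $\lambda$, rescaled to $\Omega$ and normalized so that $\chi=\vartheta$ on $\partial\Omega$. Given a small $\tau>0$, extend it smoothly to $\mathbb T^d$ with $|\theta|+|\chi-\vartheta|\le\tau/2$ outside $\Omega$. Then replace $\theta$ by $\theta+\tau$.

The derivative terms of $F_\pm$ are at least $\lambda-C\tau$ on a neighborhood of $\overline\Omega$, with $C$ independent of $\tau$. They are bounded elsewhere, independently of $q$. The remaining terms are
$$qf\sin\big(\theta\pm(\chi-\vartheta)\big)\ge qf\sin(\tau/2).$$
So $F_\pm\ge\lambda-C\tau$ everywhere when $q$ is large. This gives both lower bounds.

*The upper bound in (i).* For real $\Delta$, uniqueness in (4.6) gives $a=b$. Hence $U_{12}=U_{21}$ at all energies. For $0<E<\lambda_*$, it follows that $\chi$ is constant. Then $\psi$ solves the equation in (1.7) at energy $E$ and is positive on $\overline\Omega$, so it is a supersolution of (1.7). Monotone iteration from $0$ produces a classical solution.

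*The upper bound in (ii).* Suppose that $\lambda_*\ge\lambda>0$ along a sequence $q\to\infty$. Write $U(x,E)$ in the form (1.3). Put $\chi_0=\chi(\cdot,0)$ and $h=\partial_E\theta(\cdot,0)>0$. Recall that $\theta(\cdot,0)=0$.

The symmetries of $U$ show that $U(x,i\lambda)$ is a traceless Hermitian matrix plus an imaginary scalar. Since $\det U=-1$, we get $\operatorname{Im}U_{11}(x,i\lambda)\le1$. The function $U_{11}(x,\cdot)$ is odd, so
$$U_{11}(x,\zeta)=\zeta\Big(c_x+\int_{|r|\ge\lambda}\frac{\nu_x(dr)}{r^2-\zeta^2}\Big)$$
with $c_x\ge0$ and a positive measure $\nu_x$. Consequently,
$$h\le\frac2\lambda,\qquad\tan\theta(x,E)\le\frac{E\,h(x)}{1-E^2/\lambda^2}\qquad(0\le E<\lambda).\tag{4.7}$$

Let $v=qf\cos(\chi_0-\vartheta)-\frac12(\chi_0')^2$. The equations $F_\pm=E$ at $E=0$, and the derivative in $E$ of their sum, give
$$\big(-\tfrac12\partial^2+v\big)e^{i\chi_0}=\Delta,\qquad\big(-\tfrac12\partial^2+v\big)h=1.\tag{4.8}$$
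Since $h>0$, the operator in (4.8) is positive. So $e^{i\chi_0}$ minimizes
$$\int\tfrac14|g'|^2+\tfrac12v|g|^2-\operatorname{Re}\bar\Delta g$$
among all complex functions $g$. Comparison with $g=e^{i\vartheta}$ gives
$$\int\tfrac14(\chi_0')^2+qf\big(1-\cos(\chi_0-\vartheta)\big)\le\int\tfrac14(\vartheta')^2.$$
Thus the functions $e^{i\chi_0}$ are equicontinuous, and they converge to $e^{i\vartheta}$ uniformly on $\mathbb T\setminus\Omega$. On $\Omega$ the function $\chi_0$ is linear, and positivity of the operator gives $l|\chi_0'|\le\pi$. It follows that $\chi_0(l)-\chi_0(0)\to\varphi$. If $|\varphi|=\pi$, this holds up to sign along a subsequence.

Multiply the second equation in (4.8) by $h$ and integrate. By (4.7), $\int(h')^2+qfh^2\le C$ for large $q$. So $h\to0$ uniformly on $\mathbb T\setminus\Omega$.

Now fix $0<E<\lambda$. By (4.7), $\theta(\cdot,E)$ stays away from $\pi/2$ and tends to zero at $0$ and $l$. By (4.2), the inequality $\partial_EU>0$ means that $u$ and $w$ both increase with $E$. Hence $|\chi(\cdot,E)-\chi_0|\le\theta(\cdot,E)$.

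On $\Omega$, the functions $u$ and $w$ therefore have bounded oscillation. They satisfy $|u''|\le C(1+(u')^2)$ and $|w''|\le C(1+(w')^2)$. Nagumo's estimate bounds their first derivatives, and the equations then bound the higher ones. A subsequence converges to a solution of the boundary problem at energy $E$. Thus $E\le e(\varphi)/l^2$, which proves the upper bound.

*The function $e$.* For $\Delta=0$, the equation $F_+=F_-$ says that $\chi'\sec^2\theta$ is constant. If $\varphi=0$, then $\chi$ is constant. The first integral $(\psi')^2=4\lambda(\sinh\psi_0-\sinh\psi)$ then gives the formula for $e(0)$, which is evaluated in [ZCSP, IRB].

If $|\varphi|<\pi$, linearize at $\lambda=0$, $\theta=0$, $\chi=\varphi x$. The linearization is given by the Dirichlet operators $-\partial^2-\varphi^2$ and $-\partial^2$, which have positive inverses. The implicit function theorem gives admissible solutions for small $\lambda>0$. So $e(\varphi)>0$.

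Finally let $\varphi=\pi$, and put $y_1=\sec\theta\,\sin(\chi-\chi(0))$ and $y_2=\tan\theta$. Both functions vanish at the endpoints, and $y_1>0$ inside because $\chi$ is monotone. By (4.1), there is a real function $\beta$ with
$$y_1''=-2\beta y_1,\qquad y_2''=-2\beta y_2-2\lambda.$$
Hence $0=\int(y_1y_2''-y_2y_1'')=-2\lambda\int y_1$, so $\lambda=0$. Since $e$ is even, $e(\pm\pi)=0$. ∎
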